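# How Is the Rank of the First Spurious Variable Distributed?

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $T$ be the rank of the first noise variable selected by forward stepwise, the lasso, or least angle regression under an independent Gaussian design with $n$ rows and $p$ columns. Su (2018) found the leading order of $\log T$ for $k$ equal, strong effects with $cn\le k\le Cn\log^{0.99}p$. We determine the limit law of $T$ itself, at every signal-to-noise ratio and every growing sparsity $k\le 0.99p$, apart from a tangential boundary case for forward stepwise. Away from the threshold $n=2k\log p$, all three procedures behave like marginal screening, and the limit is exponential, Weibull or mixed Poisson. The comparison with marginal screening also holds for unequal effects. Near the threshold the procedures separate. For the lasso and least angle regression, $T/k$ rises continuously from 0 to 1. For noiseless forward stepwise, $T$ jumps from $o(k)$ to $k+1$ at a smaller sample size, which we locate to third order.

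## 1 Introduction

Consider the linear model
$$y=X\beta+z,$$
with design $X\in\mathbb R^{n\times p}$, noise $z$, and a coefficient vector $\beta$ whose support $S$ has size $k$. Forward stepwise, the lasso and least angle regression (Efron et al., 2004) each order the variables by time of entry. Let $T$ be one plus the number of distinct signal variables that enter before the first noise variable. Thus $T-1$ is the number of discoveries available at no cost in false selections.

For Gaussian designs, most existing theory asks whether $T=k+1$. Wainwright (2009) showed that the threshold for the lasso is $n=(1+o(1))\,2k\log(p-k)$. For orthogonal matching pursuit, a close relative of forward stepwise, Fletcher and Rangan (2012) showed that $(2+\epsilon)k\log(p-k)$ observations suffice at high signal-to-noise ratio. This improved on Tropp and Gilbert (2007); see also Joseph (2013).

Su, Bogdan and Candès (2017) asked how large $T$ is when exact recovery fails. The closest work to ours is the answer of Su (2018). Suppose that the nonzero coefficients all equal $M$, that the noise level satisfies $\sigma/M\to0$, and that
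$$c_1p/\log^{c_2}p\le n\le c_3p,\qquad c_4n\le k\le\min\{0.99p,\ c_5n\log^{0.99}p\}.\tag{1}$$
Su proved that all three procedures satisfy
$$\log T=(1+o_P(1))\Big[\sqrt{\frac{2n\log p}{k}}-\frac n{2k}+\log\frac n{2p\log p}\Big].\tag{2}$$
Later, under linear sparsity, Wang, Yang and Su (2022) proved that $T\le(1+o(1))\,n/(2\log p)$ for the lasso, and that very heterogeneous effects attain this bound.

Formula (2) does not determine the order of magnitude of $T$, and the range (1) excludes the transition to exact recovery. Su (2018) listed three open problems: to extend (2) down to $k=n/(2\log p)$, to describe the large variability of $T$, and to improve the prediction for forward stepwise. We address all three by finding the asymptotic law of $T$.

The variability has a simple source. Away from the transition, $T$ is asymptotically the rank of the first noise variable in the ordering by marginal correlation, and it inherits the fluctuation of the largest noise correlation. Under linear sparsity, for instance, $T$ divided by an explicit constant converges to an exponential variable.

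Near the transition, one formula no longer serves all three procedures. Without noise, forward stepwise recovers $S$ exactly once
$$\sqrt{n/k}>\sqrt{2\log(p-k)}-\sqrt{\log\log(p-k)+c}$$
for a constant $c<2-\log4\pi$, and this constant is sharp. At the critical sample size the lasso finds only a vanishing fraction of $S$ before its first error.

## 2 Understanding the Rank

### 2.1 The law of the first spurious variable

All limits are taken along a sequence of problems.

**Assumption 1.** The entries of $X$ are independent $\mathcal N(0,1/n)$. The noise $z\sim\mathcal N(0,\sigma^2I)$ is independent of $X$, with $\sigma\ge0$, and $\beta$ is deterministic. Moreover $k\to\infty$, $k\le0.99p$ and $n/\log^4p\to\infty$.

As in Su (2018), there is no intercept and the columns are not rescaled. Forward stepwise adds the variable that most reduces the residual sum of squares. Everything we prove for it also holds for orthogonal matching pursuit, which adds the variable having the largest absolute inner product with the residual.

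Let $\xi$ be standard normal, with density $\phi$ and upper tail $\bar\Phi$. Put $m=p-k$ and define $b\sim\sqrt{2\log p}$ by $2m\bar\Phi(b)=1$. Set
$$\mu_j=\frac{\sqrt n\,|\beta_j|}{\sqrt{\|\beta\|^2+n\sigma^2}},\qquad \Lambda(\ell)=\sum_{j\in S}P(|\mu_j+\xi|>\ell),\qquad\Lambda=\Lambda(b).$$
The marginal statistics are $Z_j=\sqrt n\,X_j^\top y/\|y\|$. The variable $B=\max_{j\notin S}|Z_j|$ is the maximum of $m$ independent copies of $|\xi|$. Marginal screening (see Genovese et al., 2012) gives the first noise variable the rank
$$T_{\rm marg}=1+\#\{j\in S:|Z_j|>B\}.$$
Our first theorem allows unequal effects.

**Theorem 1.** *Under Assumption 1, suppose that $\max_j\mu_j=O(b)$ and $\Lambda\log^4p/n\to0$. Then each of the three procedures satisfies*
$$T=T_{\rm marg}+o_P(1+\Lambda).$$
*If $\Lambda\to\infty$, then $T/\Lambda(B)\to1$ in probability. If $\Lambda=O(1)$, then with probability tending to one*
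$$T=T_{\rm marg}=1+\#\{j\in S:|\mu_j+\xi_j|>B\},$$
*where the $\xi_j$ are independent standard normals, independent of $B$.*

Both hypotheses hold whenever
$$\max_j\mu_j\le b-5\sqrt{\log b}.\tag{3}$$
Indeed, the indices with $\mu_j\le1/b$ contribute $O(k/m)=O(1)$ to $\Lambda$. There are at most $nb^2$ other indices, because $\sum\mu_j^2\le n$, and each contributes at most $b^{-12.5}$.

We say that the *effects are equal* if $|\beta_j|=M$ for all $j\in S$. In that case put
$$\mu=\sqrt{\frac{nM^2}{kM^2+n\sigma^2}},\qquad\rho=\frac{k\mu^2}{n}\in(0,1],\qquad\Delta=b-\mu.$$
Then $\Lambda=k\{\bar\Phi(b-\mu)+\bar\Phi(b+\mu)\}$.

**Definition 1.** Let $W$ be a standard exponential variable. We say that $T$ obeys the *marginal law* if, along every subsequence on which $\mu/b\to\vartheta\in[0,1]$ and $\Lambda\to\Lambda_0\in[0,\infty]$,
$$T/\Lambda\Rightarrow W^{1-\vartheta}\ \text{ if }\Lambda_0=\infty,\qquad T-1\Rightarrow{\rm Poisson}(\Lambda_0W^{1-\vartheta})\ \text{ if }\Lambda_0<\infty.$$

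Write $\Psi(x)=E(\xi-x)_+$. Up to passing to subsequences, the next theorem covers every choice of parameters.

**Theorem 2.** *Under Assumption 1 with equal effects, the lasso and least angle regression satisfy the following.*

*(a) If $\Delta\to\infty$, then $T$ obeys the marginal law.*

*(b) If $\Delta\to\Delta_0\in\mathbb R$ and $\rho\to\rho_0$, then $T/k\to\bar\Phi(x_*)$ in probability, where $x_*$ is the unique solution of*
$$x+\rho_0\Psi(x)=\Delta_0.\tag{4}$$
*When $\rho_0=1$ and $\Delta_0\le0$ there is no solution, and we set $x_*=-\infty$.*

*(c) If $\Delta\to-\infty$, then $T/k\to1$ in probability.*

### 2.2 Separation between forward stepwise and the lasso

For forward stepwise the relevant parameter is $\kappa=\rho\mu/2$, which may diverge.

**Theorem 3.** *Under Assumption 1 with equal effects, forward stepwise satisfies the following, where the limits in (b)–(d) are in probability.*

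*(a) If $\Delta\to\infty$ and $\kappa\phi(\Delta)\to0$, then $T$ obeys the marginal law.*

*(b) If $\Delta\to-\infty$, then $T/k\to1$.*

*(c) Suppose that $\Delta\to\Delta_0\in\mathbb R$ and $\kappa\to\kappa_0<\infty$. Let $x_*$ be the largest solution of*
$$x+\kappa_0\bar\Phi(x)=\Delta_0.\tag{5}$$
*Then $T/k\to\bar\Phi(x_*)$, provided $x_*$ is not a local minimum of the left side.*

*(d) Suppose that $\kappa\to\infty$. Define $a>0$ by $\kappa\phi(a)=1$, and put $h=a(\Delta-a)$. If $h\to h_0\in(1,\infty)$, then*
$$\frac{\kappa a\,T}{k}\to e^{-v},\qquad\text{where }v>0\text{ solves }v+e^{-v}=h_0.$$
*If instead $\limsup h<1$, then $T/k\to1$.*

*(e) If $\sigma=0$ and $T/k\to1$ by (b) or (d), then $P(T=k+1)\to1$.*

The case $\kappa\to\infty$, $h\to\infty$ falls under (a). So, up to subsequences, only the tangencies are left out: the local minimum in (c) and $h\to1$ in (d). The left side of (5) is monotone exactly when $\kappa_0\le\sqrt{2\pi}$. Beyond that value the limit of $T/k$ has a jump.

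We record two consequences. The first is the extension suggested by Su (2018).

**Corollary 1.** *Formula (2) holds for all three procedures when the bound $k\ge c_4n$ in (1) is replaced by $k\ge n/(2\log p)$, provided $n\sigma^2/(kM^2)\to0$.*

Su already noted that this noise condition suffices in the range (1). In the larger range it cannot be replaced by $\sigma/M\to0$. For $k=n/\log p$ and $M/\sigma=\log^{1/4}p$, the marginal law gives $\log T\asymp\log^{3/4}p$, while the right side of (2) has order $\log p$.

**Corollary 2.** *Under Assumption 1 with equal effects and $\sigma=0$, suppose that for a constant $c$,*
$$\sqrt{n/k}=\sqrt{2\log m}-\sqrt{\log\log m+c+o(1)}.$$
*Put $h_0=(c+\log4\pi)/2$ and $K=k\sqrt{2/(\log m\,\log\log m)}$.*

*(a) For the lasso and least angle regression, $T/K\to e^{-h_0}$ in probability.*

*(b) If $c<2-\log4\pi$, forward stepwise selects exactly $S$ in its first $k$ steps, with probability tending to one.*

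*(c) If $c>2-\log4\pi$, forward stepwise satisfies $T/K\to e^{-v}$ in probability, where $v>0$ solves $v+e^{-v}=h_0$.*

### 2.3 Heuristics

This subsection is informal and is not used in the proofs. Scale $y$ so that $\|y\|^2=n$. The signal statistics behave like independent $\mathcal N(\mu,1)$ variables. When the entry level has fallen to $\mu+x$, about $k\bar\Phi(x)$ signals have entered.

If the residual sum of squares has dropped by $E$, the largest noise correlation is about $b\sqrt{1-E/n}\approx b-bE/(2n)$. The lasso shrinks its estimates, and has $E\approx\sum_j(Z_j^2-(\mu+x)^2)_+\approx2\mu k\Psi(x)$. Forward stepwise fits each variable fully, and has the larger value $E\approx\mu^2k\bar\Phi(x)$. Equating the entry level with the largest noise correlation gives (4) and (5). For forward stepwise the noise correlations can fall faster than the entry level, and this causes the jump.

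The difficulty is to justify ignoring the interactions among signal columns. Su (2018) bounds them one coordinate at a time, which works for $o(\sqrt n)$ steps. We need up to order $n/\log p$ steps. For the lasso and least angle regression, we bound the Euclidean norm of the largest interactions over the whole path, and we compare the noise correlations with Brownian motion by Slepian's inequality. For forward stepwise, we compare the sum of the greedy gains with the best fit by any subset of the same size.

## 3 Illustrations

*Linear sparsity.* Let the effects be equal, let $k$, $m$ and $n$ have order $p$, and let $\sigma/M$ be bounded. All three procedures satisfy
$$T\Big/\Big\{\frac k{2m}\exp\big(\mu\sqrt{2\log p}-\mu^2/2\big)\Big\}\Rightarrow W.$$
The standard deviation of the limit equals its mean. For $\sigma=0$, exponentiating the bracket in (2) underestimates $T$ by a factor of order $\log p$.

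*Polynomial sparsity.* Let the effects be equal, $\sigma=0$, $k\sim p^\gamma$ and $n\sim2\vartheta^2k\log p$, with $\gamma,\vartheta\in(0,1)$. Then $\Lambda=p^{\gamma-(1-\vartheta)^2+o(1)}$. If $\gamma>(1-\vartheta)^2$, then $T/\Lambda$ has a Weibull limit with shape $1/(1-\vartheta)$. If $\gamma<(1-\vartheta)^2$, the very first selection is false with probability tending to one.

*Dense signals.* Let the effects be equal, $k/p\to\epsilon\in(0,0.99]$ and $k/(n\log p)\to\infty$. Then $T-1$ is asymptotically geometric with mean $\epsilon/(1-\epsilon)$, as it would be for a random ordering.

*Random effects.* Let $k$, $m$ and $n$ have order $p$, and draw the nonzero coefficients independently from a fixed sub-Gaussian law. With probability tending to one, $\max\mu_j=O(b)$ and $\Lambda\le p^{1-c}$ for some $c>0$. Theorem 1 then applies conditionally on $\beta$.

## 4 Discussion

The equivalence of the three procedures found by Su (2018) holds for $T$ itself, over a much larger range. It fails near the exact recovery threshold, where full fitting gives forward stepwise an advantage.

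Two cases remain open. At the tangencies in Theorem 3, we do not determine on which side of the jump $T$ falls. For unequal effects outside the scope of Theorem 1, such as the very heterogeneous effects of Wang, Yang and Su (2022), we give no limit law. Finally, the expansion in Corollary 2 involves $\log\log m$, and we make no claim about its accuracy in problems of moderate size.

## A Proofs

We write "w.h.p." for "with probability tending to one", and pass to subsequences freely. Flip columns so that $\beta_j>0$ on $S$. Rescale $y$ so that $\|y\|^2=n$, which leaves $T$ unchanged and gives $Z=X^\top y$.

As in Tropp and Gilbert (2007), Wainwright (2009) and Su (2018), we run each procedure on $X_S$ alone. This *signal path* is independent of the noise columns, and it agrees with the full path until a noise variable enters.

Let $G=X_S^\top X_S-I$, and let $\delta_t$ be the largest value of $\|G_{AA}\|$ over $A\subset S$ with $|A|\le t$. Let $L=Z_{(1)}\ge\dots\ge Z_{(k)}$ be the ordered values of $|Z_j|$, $j\in S$, and set $Z_{(i)}=0$ for $i>k$. Define
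$$N(\ell)=\#\{j\in S:|Z_j|>\ell\},\quad F(\ell)=\sum_{j\in S}(|Z_j|-\ell)_+,\quad Q(\ell)=\sum_{j\in S}(|Z_j|-\ell)_+^2.$$

### A.1 Theorem 1

We state four lemmas, prove the theorem, and then prove the lemmas. Part (b) of the first adapts a representation from Su (2018).

**Lemma 1.** *(a) The $Z_j$, $j\notin S$, are independent standard normals, independent of $(X_S,z)$, and $b(B-b)\Rightarrow-\log W$.*

*(b) On an enlarged probability space, $Z_j=\xi_j+(1+\omega)\mu_j$ for $j\in S$. Here the $\xi_j$ are independent standard normals, independent of $B$, and $\omega=O_P(n^{-1/2})$.*

*(c) W.h.p., $\delta_t\le9\sqrt{t\log(ek/t)/n}$ for all $t\le k$ for which this bound is at most 1.*

The signal paths of the lasso and of least angle regression have a common description (Efron et al., 2004; Tibshirani, 2013). The estimate $\hat\beta(\lambda)$ is continuous and piecewise linear, and vanishes for $\lambda\ge L$. The residual $r(\lambda)$ satisfies $\|X_S^\top r(\lambda)\|_\infty\le\lambda$. On each piece, $\hat\beta$ is supported on an active set $A=A(\lambda)$ with a sign vector $\varsigma$, and $X_A^\top r=\lambda\varsigma$. Writing $P_A^\perp$ for the projection orthogonal to the columns in $A$, we therefore have
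$$\frac{d\hat\beta_A}{d\lambda}=-(X_A^\top X_A)^{-1}\varsigma,\qquad r=P_A^\perp y+\lambda X_A(X_A^\top X_A)^{-1}\varsigma.\tag{6}$$
A variable has coefficient zero when it enters. For least angle regression, no variable leaves.

Let $H(\lambda)\supset A(\lambda)$ be the set of variables that have entered at some $\lambda'\ge\lambda$. The first noise variable enters at
$$\lambda^*=\sup\{\lambda:\max_{j\notin S}|X_j^\top r(\lambda)|\ge\lambda\}.$$
Thus $T-1\ge|H(\lambda)|$ if $\lambda^*<\lambda$, and $T-1\le|H(\lambda)|$ if $\lambda^*\ge\lambda$. The next lemma is deterministic.

**Lemma 2.** *Let $\lambda,\eta>0$, and let $t$ be a positive integer with $\delta=\delta_{2t}\le1/2$. Put $\Pi=16\delta^2L\{F(\lambda)+\delta^2Lt\}$, and suppose that $N(\lambda-\eta)+\Pi/\eta^2<t$. Then for all $\lambda'\ge\lambda$,*
$$N(\lambda'+\eta)-\Pi/\eta^2\le|H(\lambda')|\le N(\lambda'-\eta)+\Pi/\eta^2.$$
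*Moreover,*
$$n-\|r(\lambda)\|^2=(1+O(\delta))\Big\{\sum_{j\in S}(Z_j^2-\lambda^2)_++O(L\sqrt{t\Pi})\Big\}.$$

For the signal path of forward stepwise or orthogonal matching pursuit, let $r_s$ be the residual after $s$ steps. Put
$$g_s=(\|r_{s-1}\|^2-\|r_s\|^2)^{1/2},\qquad E_s=n-\|r_s\|^2=\sum_{i\le s}g_i^2,$$
$$c_s=\max_{j\in S}|X_j^\top r_s|,\qquad\bar c_s=\max_{j\notin S}|X_j^\top r_s|.$$
Both rules satisfy $g_{s+1}\ge c_s/\max_{j\in S}\|X_j\|$. The next lemma is also deterministic.

**Lemma 3.** *Let $d\ge1$ and $0\le s\le k$ be integers with $s+d\le t$, and suppose that $\delta=\delta_t\le1/2$.*

*(a) If $s<k$, then $\min(c_s,g_{s+1})\ge Z_{(s+d)}-3\delta L\sqrt{t/d}$.*

*(b) $E_s\le(1+2\delta)\sum_{i\le s}Z_{(i)}^2$.*

*(c) If $g_1,\dots,g_s\ge\ell$ and $0<\eta\le\ell$, then*
$$\{s-N(\ell-\eta)\}\,\eta\ell\le\sum_{i<d}(Z_{(i)}^2-\ell^2)_++8\delta L^2t\sqrt{t/d}.$$

**Lemma 4.** *Put $\tau_s=C_0(s/n+b/\sqrt n)$ for a large constant $C_0$. W.h.p., (a) and (b) hold for all $s<k$ with $s\le n/4$.*

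*(a) Suppose that the full procedure selects signals in its first $s$ steps. Step $s+1$ selects a signal if $c_s>(1+\tau_s)\bar c_s$. It selects a noise variable if $\bar c_s>(1+\tau_0)g_{s+1}$.*

*(b) $\bar c_s\le b-bE_s/(2n)+4(\log b)/b$.*

*(c) For any one index $s$ determined by $(X_S,z)$, w.h.p. $\bar c_s\ge\{b-(\log b)/b\}\|r_s\|/\sqrt n$.*

**Proof of Theorem 1.** Put
$$\epsilon=\{(1+\Lambda)b^8/n\}^{1/20}\to0,\qquad t=\lceil(1+\Lambda)/\epsilon\rceil,\qquad\eta=\epsilon/b.$$
Then $\sqrt{t/n}=O(\epsilon^9b^{-4})$ and $\epsilon^2t=o(1+\Lambda)$. By Lemma 1, w.h.p. $L=O(b)$, $\delta_{2t}=O(\epsilon^9b^{-3})$, and $|Z_j-\mu_j-\xi_j|\le\eta$ for all $j\in S$.

The hazard rate of $|\mu_j+\xi|$ on $[0,2b]$ is $O(b)$, so $\log\Lambda(\cdot)$ is $O(b)$-Lipschitz there. Since $B=b+O_P(1/b)$, the ratio $\Lambda(B)/\Lambda$ and its inverse are $O_P(1)$. Also $\Lambda(B-3\eta)-\Lambda(B+3\eta)=o_P(\Lambda)$. Markov's inequality, conditionally on $B$, gives
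$$N(B\pm2\eta)=\#\{j\in S:|\mu_j+\xi_j|>B\}+o_P(\Lambda)=O_P(\Lambda)=o_P(t).\tag{7}$$
It suffices to show that w.h.p.
$$N(B+2\eta)-O(\epsilon^2t)\le T-1\le N(B-2\eta)+O(\epsilon^2t).\tag{8}$$
Indeed, (7) and (8) give the first assertion. The second follows from Chebyshev's inequality given $B$. The third follows because an integer-valued $o_P(1)$ term vanishes w.h.p.

*Lasso and least angle regression.* Apply Lemma 2 at $\lambda=B-\eta$. We have $F(\lambda)\le Lt$ w.h.p., so $\Pi/\eta^2=O(\epsilon^{16}t)$. The hypothesis of the lemma holds, and in particular $|H(B-\eta)|<t$.

The set $J=\{\lambda:|H(\lambda)|<t\}$ is a half-line determined by $(X_S,z)$. By (6), the curve $r(\lambda)$, $\lambda\in J$, has length at most $R=L\sqrt{2t}$. For $j\notin S$,
$$\sup_{\lambda\in J}|X_j^\top r(\lambda)-Z_j|\le\int_J|X_j^\top r'(\lambda)|\,d\lambda.$$
Given $(X_S,z)$, the right side is an $R$-Lipschitz function of $X_j$ with mean at most $R/\sqrt n$. By Gaussian concentration, its maximum over $j\notin S$ is w.h.p. $O(bR/\sqrt n)=o(\eta)$. Hence $B-\eta\le\lambda^*<B+\eta$, and Lemma 2 gives (8).

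*Forward stepwise.* For $j\notin S$ and $s\le\min(t,k)$, the variable $X_j^\top(y-r_s)$ is conditionally normal with variance $E_s/n\le2tL^2/n$. A union bound gives $|\bar c_s-B|=O(b^2\sqrt{t/n})=o(\eta)$, uniformly in $s$, w.h.p. Also $b\tau_t=o(\eta)$.

Take $d=\lceil\epsilon^3t/b^2\rceil$, so that $\delta_tL\sqrt{t/d}=O(\epsilon^7/b)=o(\eta)$. By Lemmas 3(a) and 4(a), step $s+1$ selects a signal as long as $s+d\le N(B+\eta)$. Since $d-1\le\epsilon^3t$, this is the lower bound in (8).

Now let $s$ be the largest integer not exceeding $\min(k,t/2)$ with $g_1,\dots,g_s\ge B-\eta$. In Lemma 3(c) with $\ell=B-\eta$, the right side is $O(\epsilon^3t)$, while $\eta\ell\sim\epsilon$. Hence $s\le N(B-2\eta)+O(\epsilon^2t)=o_P(t)$. So either $s=k$ or $g_{s+1}<B-\eta$. In both cases $T-1\le s$, in the second by Lemma 4(a). ∎

**Proof of Lemma 1.** (a) The noise columns are independent of $y$, and $P(2m\bar\Phi(B)>u)=(1-u/m)^m\to e^{-u}$. The claim follows from $\bar\Phi(b+u/b)\sim e^{-u}\bar\Phi(b)$.

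(b) Work before rescaling. If $\sigma>0$, adjoin to $X_S$ the column $z/(\sigma\sqrt n)$ with coefficient $\sigma\sqrt n$. Then $y=\nu\tilde Xe$, where $\tilde X$ has independent $\mathcal N(0,1/n)$ entries, $e$ is a unit vector, and $\nu^2=\|\beta\|^2+n\sigma^2$. The matrix $\tilde X(I-ee^\top)$ is independent of $y$. So, given $y$,
$$\sqrt n\,\tilde X^\top y/\|y\|\sim\mathcal N\big(\sqrt n\,(\|y\|/\nu)\,e,\ I-ee^\top\big).$$
Center this vector and add $\zeta e$, with $\zeta$ an independent standard normal. The result is a standard normal vector $(\xi_j)$. The representation holds with $\omega=\|y\|/\nu-1-\zeta/\sqrt n$, and $n\|y\|^2/\nu^2\sim\chi^2_n$.

(c) For $|A|=t$, the singular values of $X_A$ lie within $(\sqrt t+u)/\sqrt n$ of 1, except with probability $2e^{-u^2/2}$ (Davidson and Szarek, 2001). Take $u^2=4t\log(ek/t)$. There are at most $(ek/t)^t$ such sets, and $\sum_{t\le k}(ek/t)^{-t}\to0$. ∎

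**Proof of Lemma 2.** Assume $\lambda\le L$, as otherwise there is nothing to prove. Let $\lambda_0$ be the maximum of $\lambda$ and $\sup\{\lambda':|H(\lambda')|\ge t\}$, with $\sup\emptyset=0$. Define
$$\pi_j=\max_{\lambda'\ge\lambda_0}|(G\hat\beta(\lambda'))_j|,\qquad I=\int_{\lambda_0}^L|A(\lambda')|\,d\lambda'.$$
Above $\lambda_0$ we have $|A|<t$, so $\|d\hat\beta/d\lambda'\|\le2\sqrt{|A|}$ by (6). For any $D\subset S$ with $|D|\le t$, the inequalities of Minkowski and Cauchy–Schwarz give
$$\|\pi_D\|\le2\delta\int_{\lambda_0}^L\sqrt{|A(\lambda')|}\,d\lambda'\le2\delta\sqrt{LI}.\tag{9}$$
We have $X_j^\top r=Z_j-\hat\beta_j-(G\hat\beta)_j$, and $\hat\beta_j=0$ when $j$ is inactive or is entering. Therefore, for $\lambda'\ge\lambda_0$,
$$j\in H(\lambda')\ \Rightarrow\ |Z_j|\ge\lambda'-\pi_j,\qquad j\notin A(\lambda')\ \Rightarrow\ |Z_j|\le\lambda'+\pi_j.\tag{10}$$

Fewer than $t$ variables enter above $\lambda_0$. By (10), each is active on a set of $\lambda'>\lambda_0$ of measure at most $(|Z_j|-\lambda)_++\pi_j$. Summing and using (9),
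$$I\le F(\lambda)+2\delta\sqrt{tLI}\le F(\lambda)+I/2+2\delta^2Lt.$$
Substituting into (9) gives $\|\pi_D\|^2\le\Pi$. So any such $D$ has at most $\Pi/\eta^2$ elements with $\pi_j\ge\eta$.

If $H(\lambda_0)$ contained a set $D$ of size $t$, then (10) would give $t\le N(\lambda-\eta)+\Pi/\eta^2$, contrary to hypothesis. Thus $|H(\lambda_0)|<t$, and so $\lambda_0=\lambda$. The bounds on $|H(\lambda')|$ now follow from (10), applied with $D=H(\lambda')$ and with $D=\{j\in S:|Z_j|>\lambda'+\eta\}$.

Finally, (6) gives
$$\frac{d\|r\|^2}{d\lambda'}=2\lambda'\,\varsigma^\top(X_A^\top X_A)^{-1}\varsigma=(1+O(\delta))\,2\lambda'|A(\lambda')|.$$
By (10), the indicators of $j\in A(\lambda')$ and of $|Z_j|>\lambda'$ agree unless $\lambda'$ is within $\pi_j$ of $|Z_j|$. On $[\lambda,L]$ both vanish unless $j\in H(\lambda)$ or $|Z_j|>\lambda$, and each of these two sets has fewer than $t$ elements. Hence $\int_\lambda^L2\lambda'|A(\lambda')|\,d\lambda'$ differs from $\sum_{j\in S}(Z_j^2-\lambda^2)_+$ by at most $8L\sqrt{t\Pi}$. ∎

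**Proof of Lemma 3.** Let $A$ be the set chosen in the first $s$ steps. Part (b) follows from $E_s=Z_A^\top(X_A^\top X_A)^{-1}Z_A$.

For (a), we may assume $s+d\le k$. Among the $s+d$ signals with the largest $|Z_j|$, choose a set $D$ of $d$ signals outside $A$. Then
$$\|X_D^\top r_s-Z_D\|=\|G_{DA}(X_A^\top X_A)^{-1}Z_A\|\le2\delta L\sqrt t.$$
Hence $c_s\ge Z_{(s+d)}-2\delta L\sqrt{t/d}$. Now use $g_{s+1}\ge(1-\delta)c_s$.

For (c), put $f(x)=(x_+^2-\ell^2)_+$. This function is nondecreasing, and $2L$-Lipschitz on $(-\infty,L]$. By (a),
$$E_s-s\ell^2=\sum_{i\le s}f(g_i)\ge\sum_{i\le s}f(Z_{(i)})-\sum_{i<d}f(Z_{(i)})-6\delta L^2t\sqrt{t/d}.$$
By (b),
$$E_s-s\ell^2\le\sum_{i\le s}f(Z_{(i)})-\sum_{i\le s}(\ell^2-Z_{(i)}^2)_++2\delta L^2t.$$
Compare the two bounds, noting that $\ell^2-Z_{(i)}^2\ge\eta\ell$ for $i>N(\ell-\eta)$. ∎

**Proof of Lemma 4.** (a) Let $A_s$ be the set chosen in the first $s$ steps of the signal path. For $j\notin S$ we have $n\|P_{A_s}^\perp X_j\|^2\sim\chi^2_{n-s}$. By chi-square tail bounds and a union bound, w.h.p. all of these norms satisfy $\|P_{A_s}^\perp X_j\|^2\ge1-s/n-O(b/\sqrt n)$, and all $p$ columns have norm at most $1+O(b/\sqrt n)$. Forward stepwise maximizes $|X_j^\top r_s|/\|P_{A_s}^\perp X_j\|$, and orthogonal matching pursuit maximizes $|X_j^\top r_s|$. Both claims follow, using $g_{s+1}\ge c_s/\max_{j\in S}\|X_j\|$.

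(b) We use the Brownian representation of Fletcher and Rangan (2012). Since $r_s^\top r_{s'}=\min(\|r_s\|^2,\|r_{s'}\|^2)$, for $j\notin S$ the sequence $X_j^\top r_s$ is conditionally a Brownian motion sampled at the times $\|r_s\|^2/n$. Put $b'=b+3(\log b)/b$. For fixed $u$, the reflection principle shows that, except with probability $4m\bar\Phi(b')\le2b^{-3}$, we have $\bar c_s\le b'\sqrt u$ whenever $\|r_s\|^2/n\le u$. Take a union bound over $u=i/\lceil b^2\rceil$, $1\le i\le\lceil b^2\rceil$. It gives $\bar c_s\le b'(1-E_s/n+b^{-2})^{1/2}$, and (b) follows from $\sqrt{1+x}\le1+x/2$.

(c) The variable $\sqrt n\,\bar c_s/\|r_s\|$ has the same law as $B$. ∎

### A.2 Theorem 2

From now on the effects are equal. Suppose that $\Delta\to\infty$, and that either $\Delta\ge5\sqrt{\log b}$ or $\Lambda=O(1)$. Then Theorem 1 applies to all three procedures, in the first case by (3).

If $\mu/b\to\vartheta$, Lemma 1(a) and Mills' ratio give $\Lambda(B)/\Lambda\Rightarrow W^{1-\vartheta}$. Here the term $\bar\Phi(b+\mu)$ is negligible when $\vartheta>0$, and it scales like the main term when $\vartheta=0$. The marginal law follows, using the Poisson approximation to the binomial when $\Lambda=O(1)$.

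For Theorems 2 and 3 we may therefore work in the *critical zone*
$$\Delta\le5\sqrt{\log b},\qquad\Lambda\to\infty.\tag{11}$$
Here $\mu\ge(1-o(1))b$. If $\Delta$ is bounded below, then $\mu/b\to1$. If $\Delta\to\infty$, the marginal law says that $T/\{k\bar\Phi(\Delta)\}\to1$ in probability.

Call a deterministic sequence $x$ *admissible* if it is bounded below, $x=O(\sqrt{\log b})$, and $k\bar\Phi(x)\to\infty$. Write $\bar x=\max(x,1)$ and $q=\bar\Phi(x)$. For $x$ bounded below we use the standard estimates
$$\phi(x)/q\asymp\bar x,\qquad\log(e/q)=O(\bar x^2),\qquad\Psi(x)+E(\xi-x)_+^2=O(q),$$
and $q=O(\bar x^{-i})$ for every fixed $i$. In particular, a shift of $x$ by $o(1/\bar x)$ changes $q$ by a factor $1+o(1)$.

**Lemma 5.** *Assume (11), and let $x$ be admissible. Then*
$$N(\mu+x)=(1+o_P(1))kq,\quad F(\mu+x)=k\Psi(x)+o_P(kq),\quad Q(\mu+x)=O_P(kq).$$
*W.h.p., $L\le3\mu$, and $\delta_t=O(\bar x\sqrt{\rho q}/\mu)$ for $t=O(kq)$. The last bound is uniform over $x$ bounded below.*

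**Lemma 6.** *For the lasso or least angle regression, any $\beta$ and any $\lambda>0$, put $\alpha=\sqrt n\,\lambda/\|r(\lambda)\|$. Then*
$$1-\{1-2\bar\Phi(\alpha)\}^m\le P(\lambda^*\ge\lambda\mid X_S,z)\le4m\bar\Phi(\alpha).$$

**Proof of Theorem 2.** Assume (11), and let $x$ be admissible. Apply Lemma 2 with $\lambda=\mu+x$, $t=\lceil2kq\rceil$ and $\eta=\mu^{-1/4}=o(1/\bar x)$. Lemma 5 gives $\delta^2L=O(1/\mu)$. So $\Pi=O_P(t/\mu)$ and $\Pi/\eta^2=o_P(t)$, and the hypothesis of Lemma 2 holds w.h.p. Since $\sum_{j\in S}(Z_j^2-\lambda^2)_+=2\lambda F(\lambda)+Q(\lambda)$, we obtain
$$|H(\lambda)|=(1+o_P(1))kq,\qquad1-\frac{\|r(\lambda)\|^2}n=\frac{2\rho}\mu\{\Psi(x)+o_P(q)\}.\tag{12}$$

If $\Delta\to-\infty$, take $x$ fixed. Then $\alpha\ge\lambda=b+x-\Delta$, so Lemma 6 gives $\lambda^*<\lambda$ w.h.p. Hence $T\ge(1-o_P(1))k\bar\Phi(x)$. Letting $x\to-\infty$ proves (c).

If $\Delta$ is bounded below, then $\mu/b\to1$, and (12) gives
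$$\frac{\|r(\lambda)\|}{\sqrt n}(\alpha-b)=x+\rho\Psi(x)-\Delta+o_P(1/\bar x).$$
Since $b/\bar x\to\infty$, Lemma 6 and (12) yield the following for each fixed $\epsilon>0$.

- If $x+\rho\Psi(x)-\Delta\ge\epsilon/\bar x$, then $T\ge(1-o_P(1))k\bar\Phi(x)$.
- If $x+\rho\Psi(x)-\Delta\le-\epsilon/\bar x$, then $T\le(1+o_P(1))k\bar\Phi(x)$.

For (a), take $x=\Delta\pm2\epsilon/\Delta$, for which $\Psi(x)=o(1/\Delta)$, and let $\epsilon\to0$.

For (b), the function $x+\rho_0\Psi(x)$ has derivative $1-\rho_0\bar\Phi(x)>0$. Its range is $\mathbb R$ if $\rho_0<1$ and $(0,\infty)$ if $\rho_0=1$. Take $x$ fixed on either side of $x_*$, and let $x\to x_*$. When $x_*=-\infty$, only the lower bound is needed. ∎

**Proof of Lemma 5.** Since $\mu\le\sqrt{n/k}$, Lemma 1(b) gives $|Z_j-\mu-\xi_j|\le k^{-1/3}$ for all $j\in S$, w.h.p. Admissibility implies $\bar x=O(\sqrt{\log k})$, so this error is $o(1/\bar x)$.

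By monotonicity, each of $N$, $F$ and $Q$ lies between its versions for the independent variables $\mu+\xi_j$ at the levels $\mu+x\pm k^{-1/3}$. The lower tail of $\mu+\xi_j$ is negligible because $\mu\to\infty$. For $N$ and $F$, these versions have the stated means up to $o(kq)$, and variances $O(kq)$. For $Q$, they have means $O(kq)$.

The bound on $L$ follows from $\max_j|\xi_j|\le(1+o_P(1))b$. The bound on $\delta_t$ follows from Lemma 1(c), the identity $k/n=\rho/\mu^2$, and $\delta_t=\delta_k$ for $t>k$. ∎

**Proof of Lemma 6.** The lower bound is the conditional probability that $\max_{j\notin S}|X_j^\top r(\lambda)|\ge\lambda$.

For the upper bound, put $u(\theta)=\theta\,r(1/\theta)$. We claim that
$$\langle u(\theta'),\,u(\theta)-u(\theta')\rangle\ge0\qquad\text{for }0<\theta'<\theta.\tag{13}$$
For least angle regression, (6) gives $du/d\theta=P_A^\perp y$. The current active set $A$ contains all earlier ones, so $\langle u(\theta'),P_A^\perp y\rangle=\theta'\|P_A^\perp y\|^2\ge0$. Integrating gives (13).

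For the lasso, $u(\theta)$ is the projection of $\theta y$ onto the convex set $\{u:\|X_S^\top u\|_\infty\le1\}$. With $w=u(\theta)-u(\theta')$, the two projection inequalities give
$$\theta\langle y,w\rangle\ge\langle u(\theta),w\rangle\ge\langle u(\theta'),w\rangle\ge\theta'\langle y,w\rangle.$$
Thus $\langle y,w\rangle\ge0$, and (13) follows.

By (13), $V(\theta)=\|u(\theta)\|^2$ is nondecreasing. For $j\notin S$, the conditionally Gaussian process $\sqrt n\,X_j^\top u(\theta)$ has variances $V(\theta)$ and covariances at least $\min\{V(\theta),V(\theta')\}$. Slepian's (1962) inequality says that, for centered Gaussian processes with equal variances, larger covariances make the supremum stochastically smaller. So the supremum of this process over $\theta\le1/\lambda$ is dominated by that of Brownian motion on $[0,V(1/\lambda)]$. By reflection, it reaches $\sqrt n$ with probability at most $2\bar\Phi(\alpha)$. Sum over the two signs and the $m$ noise variables. ∎

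### A.3 Theorem 3

In the next two lemmas, assume (11) with $\Delta$ bounded below. Let $x_0$ be admissible and let $\epsilon\in(0,1)$ be fixed.

**Lemma 7.** *If $x+(1-\epsilon)\kappa\bar\Phi(x)\ge\Delta+\epsilon/\bar x$ for all $x\ge x_0$, then $T\ge k\bar\Phi(x_0)$ w.h.p.*

**Lemma 8.** *If $\kappa\bar\Phi(x_0)=O(1)$ and $x_0+(1+\epsilon)\kappa\bar\Phi(x_0)\le\Delta-\epsilon/\bar x_0$, then $T\le(1+o_P(1))k\bar\Phi(x_0)$.*

In the critical zone, $k/n\le\mu^{-2}$ gives $b\tau_s=O(1/b)$ for all $s\le k$. So Lemma 4(b) implies that w.h.p., uniformly in $s<k$,
$$(1+\tau_s)\bar c_s\le b-bE_s/(2n)+O((\log b)/b).\tag{14}$$

**Proof of Theorem 3.** (a) By Section A.2 we may assume (11). Apply Lemmas 7 and 8 with $x_0=\Delta\pm2\epsilon/\Delta$. Here $\kappa\bar\Phi(x_0)=O(\kappa\phi(\Delta)/\Delta)=o(1/\Delta)$. Let $\epsilon\to0$.

(b) Fix $q_0<1$. Use Lemma 3(a) with $t=k$ and $d=\lfloor(1-q_0)k/2\rfloor$. Since $\delta_kL=O(1)$ w.h.p., we get $c_s\ge\mu-O_P(1)$ uniformly for $s\le q_0k$. As $\mu-b\to\infty$, (14) and Lemma 4(a) give $T\ge q_0k$ w.h.p.

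(c) For every fixed $x_0>x_*$, Lemma 7 applies with small $\epsilon$. The left side of (5) is analytic, exceeds $\Delta_0$ to the right of $x_*$, and has no local minimum at $x_*$. It is therefore below $\Delta_0$ just to the left of $x_*$, and Lemma 8 applies there. Let $x_0\to x_*$ from each side.

(d) By (b) we may assume that $\Delta$ is bounded below. Then $\kappa=O(b)$, so $a\le(1+o(1))\sqrt{2\log b}$. In both cases $\Delta\le a+O(1/a)$, and $k\bar\Phi(a)\sim k/(\kappa a)=2n/(\mu^3a)\to\infty$. Thus (11) holds. For fixed $u$, Mills' ratio gives
$$a\kappa\,\bar\Phi(a+u/a)\to e^{-u}.\tag{15}$$

Suppose that $h\to h_0>1$, and take $x_0=a+u/a$. The function $x+(1-\epsilon)\kappa\bar\Phi(x)$ increases on $[a,\infty)$. By (15), for small $\epsilon$, Lemma 7 applies when $u>v$, and Lemma 8 applies when $0<u<v$. Since $k\bar\Phi(x_0)\sim e^{-u}k/(\kappa a)$, letting $u\to v$ proves the first claim.

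Suppose that $\limsup h<1$, and fix $x_0\in\mathbb R$. On $(0,\infty)$ the function $x+(1-\epsilon)\kappa\bar\Phi(x)$ is convex, and is minimized where $(1-\epsilon)\kappa\phi(x)=1$. Its minimum is
$$a+\{1+\log(1-\epsilon)+o(1)\}/a.$$
For small $\epsilon$ this exceeds $\Delta+2\epsilon/a$, which verifies the hypothesis of Lemma 7 for $x\ge a/2$. For $x_0\le x\le a/2$ the hypothesis holds because $\kappa\bar\Phi(x)\ge\bar\Phi(a/2)/\phi(a)\gg a$. Thus $T\ge k\bar\Phi(x_0)$ w.h.p., for every fixed $x_0$.

(e) The first $0.9k$ steps select signals w.h.p. For the remaining steps we use an averaging bound, as in Tropp and Gilbert (2007). Let $M'$ be the common effect size after rescaling. For $0.9k-1\le s<k$,
$$(1-\delta_k)(k-s)M'^2\le\|r_s\|^2=r_s^\top y\le(k-s)M'c_s.$$
Hence $c_s\ge\|r_s\|\sqrt{(1-\delta_k)/(k-s)}\ge3\mu\|r_s\|/\sqrt n$, because $\mu^2=n/k$ and $\delta_k\to0$. Since $km\bar\Phi(2b)\to0$, w.h.p. $\bar c_s\le2b\|r_s\|/\sqrt n$ for all $s<k$. As $\mu\ge(1-o(1))b$, Lemma 4(a) shows that all $k$ steps select signals. ∎

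**Proof of Lemma 7.** Choose an admissible $x_1\to\infty$ with $x_1\ge x_0$ and $x_1\ge\Delta+1/x_1$. One choice is $x_1=w+1/w$, where $w$ is the maximum of $x_0$, $\Delta$ and a sequence that diverges slowly enough. Put $s_1=\lfloor k\bar\Phi(x_1)\rfloor\to\infty$.

For $s\le k\bar\Phi(x_0)$, define $s'=\max(s,s_1)$, $q=s'/k$ and $x=\bar\Phi^{-1}(q)$. Then $x_0\le x\le x_1+o(1/x_1)$.

Let $\xi_{(i)}$ be the $i$th largest of the $\xi_j$. The variables $\bar\Phi(\xi_{(i)})$ are uniform order statistics, and can be written as normalized partial sums of exponentials. The strong law therefore gives $\bar\Phi(\xi_{(i)})=(1+o_P(1))\,i/k$, uniformly for $i\ge s_1$.

Apply Lemma 3(a) with $d=\lceil\epsilon's'\rceil$ and $t=s'+d$, where $\epsilon'>0$ is a small constant. We have
$$Z_{(s+d)}\ge\mu+\xi_{(s'+d)}-k^{-1/3}\ge\mu+x-\{O(\epsilon')+o_P(1)\}/\bar x.$$
Choose $\epsilon'$ small enough in terms of $\epsilon$ and the lower bound on $x_0$. By Lemma 5, w.h.p. and uniformly in $s$,
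$$\min(c_s,g_{s+1})\ge\mu+x-\frac{\epsilon}{4\bar x}-C\bar x\sqrt{\rho q},\tag{16}$$
where $C$ depends on $\epsilon'$.

If $s\le s_1$, then $x\ge x_1\to\infty$, so the last term is $o(1/x_1)$. Thus $c_s\ge b+1/(2x_1)$, which exceeds the right side of (14).

Suppose that $s>s_1$, so that $q=s/k$. By (16), all of $g_1,\dots,g_s$ are at least $\mu-O(1)$. Hence $bE_s/(2n)\ge(1-o(1))\kappa q$. Also
$$C\bar x\sqrt{\rho q}=C\bar x\sqrt{2\kappa q/\mu}\le\tfrac12\epsilon\kappa q+O(\bar x^2/\mu).$$
Both $\bar x^2/\mu$ and $(\log b)/b$ are $o(1/\bar x)$. Combining (14) and (16) therefore gives
$$c_s-(1+\tau_s)\bar c_s\ge x+(1-\epsilon)\kappa\bar\Phi(x)-\Delta-\frac\epsilon{2\bar x}>0.$$
By Lemma 4(a), step $s+1$ selects a signal for every $s\le k\bar\Phi(x_0)$. ∎

**Proof of Lemma 8.** Put $q=\bar\Phi(x_0)$ and $\ell=\mu+x_0$. Take
$$t=\lceil3kq\rceil,\qquad d=\lceil t/\sqrt b\,\rceil,\qquad\eta=b^{-1/8}.$$
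Since $\rho q=2\kappa q/\mu=O(1/b)$, Lemma 5 gives $\delta_tL=O(\bar x_0b^{-1/2})$. By Cauchy–Schwarz,
$$\sum_{i<d}(Z_{(i)}^2-\ell^2)_+\le2L\sqrt{(d-1)Q(\ell)}=O_P(tb^{3/4}).$$
So the right side in Lemma 3(c) is $O_P(t\bar x_0b^{3/4})=o_P(t\eta\ell)$.

Let $s$ be the largest integer not exceeding $\min(k,2kq)$ with $g_1,\dots,g_s\ge\ell$. Lemmas 3(c) and 5 give
$$s\le N(\ell-\eta)+o_P(t)=(1+o_P(1))kq.$$
It suffices to show that $T\le s+1$ w.h.p. This is trivial if $s=k$, and otherwise we may assume $g_{s+1}<\ell$.

By Lemmas 3(b) and 5,
$$E_s\le(1+2\delta_t)\{s\ell^2+2\ell F(\ell)+Q(\ell)\}\le(1+o_P(1))kq\mu^2.$$
Thus $E_s/n=O_P(1/b)$. The index $s$ is determined by $(X_S,z)$, so Lemma 4(c) and the hypothesis give, w.h.p.,
$$\bar c_s\ge b-(1+\epsilon)\kappa q-\frac{\log b}b\ge\ell+\frac\epsilon{2\bar x_0}>(1+\tau_0)g_{s+1}.$$
By Lemma 4(a), a noise variable has entered by step $s+1$. ∎

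### A.4 Corollaries 1 and 2

**Proof of Corollary 1.** Put $\mu_0=\sqrt{n/k}\le\sqrt{2\log p}$. Then $\mu\le\mu_0$, $\mu\sim\mu_0$ and $\Delta\ge-o(1)$. Since $\log(k/m)=O(\log\log p)$,
$$\log\Lambda=\log k-\Delta^2/2+O(\log b)=b\mu-\mu^2/2+O(\log\log p).$$
The quantity $\mu_0\sqrt{2\log p}-\mu_0^2/2$ is at least half of its first term, hence at least a constant times $\log^{0.005}p$. So both $\log\Lambda$ and the bracket in (2) are asymptotic to this quantity. It remains to show that $\log T=\log\Lambda+O_P(\log b)$.

Outside the critical zone this follows from the marginal law. Inside it, $\log\Lambda=\log k-O(\log b)$ and $T\le k+1$. The matching lower bound follows from Theorem 2, and for forward stepwise from Lemma 7 with $x_0=\max(\Delta,1)+1$. ∎

**Proof of Corollary 2.** Here $\rho=1$ and $\kappa=\mu/2\sim\sqrt{(\log m)/2}$. Since $b=\sqrt{2\log m}+O(\log\log m/\sqrt{\log m})$, we have
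$$\Delta^2=\log\log m+c+o(1),\qquad a^2=\log\frac{\kappa^2}{2\pi}=\log\log m-\log4\pi+o(1).$$
Therefore $h\to h_0$ and $k/(\kappa a)\sim K$. Also $K\asymp n/(b^3a)\to\infty$, and (15) gives $\Lambda\sim e^{-h_0}K$. Part (a) follows from Theorem 2(a) with $\vartheta=1$. Parts (b) and (c) follow from Theorem 3(d) and (e). ∎
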